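# Bounded entropy is porous in Hofer's metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a closed surface of positive genus, every Hofer ball of radius $r$ contains a ball of radius almost $r/3$ on which the topological entropy exceeds any prescribed number. This strengthens both the large-ball theorem and the genericity theorem of Chor and Meiwes, as well as Grunder's theorem for the torus. We also answer a question of Chor and Meiwes: the eggbeaters of every word in the free group almost minimize entropy on Hofer balls of radius proportional to their norm.

## 1. Introduction

Let $(\Sigma,\omega)$ be a closed surface with an area form. The Hofer norm of $\phi\in\operatorname{Ham}(\Sigma)$ is $\|\phi\|=\inf\int_0^1\operatorname{osc}H_t\,dt$, where $H$ generates $\phi$ and $\operatorname{osc}=\sup-\inf$. Write $d$ for the associated bi-invariant metric and $h$ for topological entropy, and put $\operatorname{Ent}_E=\{\phi:h(\phi)\le E\}$ for $E\ge0$.

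### 1.1 Previous results

For genus at least two, Chor and Meiwes [CM] proved the following, using the eggbeater maps of Polterovich–Shelukhin [PS1] and Chor [Cho].

* **Large balls** (Theorem 1.4). There are $\delta,c>0$ and eggbeaters $\phi_l$ with $M_l=\|\phi_l\|\to\infty$ such that $h\ge\log(cM_l^2)$ on $B(\phi_l,\delta M_l)$. The same bound holds for the growth rate $\mathrm H^\infty$ of the number of free homotopy classes of periodic orbits.
* **Almost minimality** (Corollary 1.5). On these balls, $h\ge h(\phi_l)-K$ for some constant $K$. The maps $\phi_l$ come from a single word in the free group $F_2$. Chor and Meiwes ask whether the same holds for most elements of the copy of $F_2$ in the asymptotic cone constructed in [AG+].
* **Genericity** (Theorem 1.6). Every $\operatorname{Ent}_E$ is nowhere dense.

Grunder [G] proved that on the torus the distance to $\operatorname{Ent}_E$ is unbounded. Polterovich and Shelukhin [PS2, §8.2], using an inequality of Humilière, found $f\in\operatorname{Ham}(S^2)$ with $d(f^k,\operatorname{Ent}_E)\ge ck-CE$. Alves and Meiwes [AM] proved that $h$ is Hofer lower semicontinuous, and Alves, Meiwes and Sohn [AMS] extended this to a spectral distance.

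These results give either large balls around specially constructed maps, or balls of uncontrolled radius near an arbitrary map.

### 1.2 New results

**Theorem 1.** *Let $\Sigma$ have genus at least one, and let $0<c<1/3$. For every $E\ge0$ and every $r>0$, every Hofer ball of radius $r$ contains a ball of radius $cr$ on which $h>E$.*

Thus $\operatorname{Ent}_E$ is porous at every point and every scale, with a constant independent of $E$ and $\Sigma$. The same holds for the set of autonomous maps, which lies in $\operatorname{Ent}_0$. In particular, these sets remain nowhere dense in every asymptotic cone.

Theorem 1 follows from a quantitative statement. Fix two embedded annuli $A,B\subset\Sigma$, each with coordinates
$$(p,\vartheta)\in J\times\mathbb R/\mathbb Z,\qquad J=[-\rho_0,\rho_0],\qquad \omega=dp\wedge d\vartheta .$$
Let $a,b$ be their cores $\{p=0\}$, oriented by $\vartheta$. In genus at least two, we require that $a,b$ be transverse and in minimal position, with $\iota:=i(a,b)\ge1$. On the torus we take the two coordinate annuli.

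Fix a smooth $\eta:\mathbb R\to[-1,0]$ supported in $(-1,1)$ with $\eta(0)=-1$. For $R>0$ and $0<\rho\le\rho_0$, let $\tau_A,\tau_B$ be the time-one maps of the Hamiltonians $R\eta(p/\rho)$ supported in $A$ and $B$. Put
$$\chi_{R,\rho}=\tau_B\tau_A,\qquad\text{so that}\qquad\|\chi_{R,\rho}\|\le2R .$$

Fix a hyperbolic or flat metric on $\Sigma$. For $\phi\in\operatorname{Ham}(\Sigma)$, let $\tilde\phi$ be the lift to the universal cover $\tilde\Sigma$ obtained from a Hamiltonian isotopy. Put $D(\phi)=\sup_z\operatorname{dist}(z,\tilde\phi z)<\infty$.

**Theorem 2.** *There is a constant $C$, depending only on the annuli and the metric, such that for all $\phi,\psi\in\operatorname{Ham}(\Sigma)$, all $R,\rho$, and all real $N\ge1+D(\phi)$,*
$$d(\psi,\phi\chi_{R,\rho})\le R-C\rho N\quad\Longrightarrow\quad h(\psi)\ge2\log N .$$
*If the genus is at least two and $A,B$ are the annuli of [CM], then also $\mathrm H^\infty(\psi)\ge2\log N$.*

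Theorem 2 has the following consequences, verified in Section 5.

1. In every positive genus, the large-ball theorem holds for suitable maps $\chi_{R,\rho}$ with **any** $\delta<1/2$, and with $\log(cM_l^2)$ replaced by **any** nondecreasing function of $M_l$.
2. The radius $R$ is sharp: $\lim_{\rho\to0}d(\chi_{R,\rho},\operatorname{Ent}_E)=R$ for all $R$ and $E$.
3. The factor $2$ in $2\log N$ is sharp.

For the last theorem, we recall the eggbeaters of [CM, §§7.1–7.2] in genus at least two. Here $A,B$ are copies of $[-1,1]\times\mathbb R/L\mathbb Z$, with $L>4$, glued along two squares by rotations through $\pi/2$ and $-\pi/2$. Their union is embedded $\pi_1$-injectively in $\Sigma$, and $\omega$ restricts to a constant multiple of $dx\wedge dy$.

Two autonomous Hamiltonians $F_A,F_B$ on $\Sigma$ generate the shear $(x,y)\mapsto(x,y+tu(x))$ on $A$ and on $B$, respectively. The function $u\ge0$ is a smoothing of $1-|x|$ that vanishes near $\pm1$. Elsewhere the flows are trivial, except that in genus two and three they shear some additional annuli, disjoint from $A\cup B$, along common circles. For a word $w\in F_2=\langle V,H\rangle$, the map $\Psi_k(w)$ is obtained by substituting the two time-$k$ maps for the letters.

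If $w$ is conjugate to a power of a generator, then $h(\Psi_k(w))=0$ and minimality is trivial. Every other word is conjugate to $V^{e_1}H^{e_2}\cdots H^{e_n}$, with $n\ge2$ even and all $e_j\ne0$.

**Theorem 3.** *For such a word put $\phi_k=\Psi_k(w)$. Then $\|\phi_k\|\asymp k$ and $h(\phi_k)=n\log k+O(1)$. For every*
$$K>n\log\frac{L\max|u'|}{4\max u}$$
*there is $\delta>0$ such that, for all large $k$, we have $h\ge h(\phi_k)-K$ on $B(\phi_k,\delta\|\phi_k\|)$.*

This answers the question of [CM] for all words. The error $K$ can moreover be made arbitrarily small, by taking $L$ close to $4$ and a smoothing with $\max u$ and $\max|u'|$ close to $1$.

We do not treat the sphere. We also do not determine the best constant in Theorem 1; balls centred at the identity show that it is at most $1/2$.

### 1.3 Method

As in [CM], we find persistent non-contractible fixed points and show that they force entropy. The new difficulty is the arbitrary map $\phi$. Its norm may be much larger than $R$, and we have no control over gaps in the action spectrum of $\phi\chi_{R,\rho}$.

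Instead, we write Chaperon's discrete action [Cha] as the sum of a background function and a narrow well of depth $R$. A parity argument gives the background function a nonzero homology class over the bottom of the well. Its min-max value, in the sense of generating function theory [V], is almost constant across the well, so the well traps the class.

Our sign convention is $X_H=(-\partial_yH,\partial_xH)$ when $\omega=dx\wedge dy$. "Area-preserving" includes preserving orientation.

## 2. A fixed point criterion in the plane

Call a smooth area-preserving map $\kappa$ of $\mathbb R^2$ *small* if $\sup\|D\kappa-I\|\le1/2$. Such a map is a bi-Lipschitz diffeomorphism. Its inverse is small, since $Q^{-1}-I$ is the adjugate of $Q-I$ for $Q\in SL_2(\mathbb R)$. Hence finite products of small maps form a group $\mathcal B$.

Call an area-preserving isotopy $\theta_t$ starting at the identity *tame* if $t\mapsto D\theta_t$ is continuous in the supremum norm. Then $\theta_{t'}\theta_t^{-1}$ is small when $|t-t'|$ is small, so $\theta_1\in\mathcal B$. In particular $\mathcal B$ contains the rotations, the translations, and the shears
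$$\sigma_W(x,y)=(x,y+W'(x))\qquad\text{with } W''\text{ bounded}.$$

The *depth* of $W$ on a compact interval $I$ is $\min_{\partial I}W-\min_IW$.

**Proposition 4.** *Let $n\ge2$, with indices taken modulo $n$. Let $\Phi_j\in\mathcal B$. Let $W_j$ be smooth functions with bounded second derivative and depth at least $R$ on compact intervals $I_j$. Assume:*

**(a)** *There are $c_0,y_0>0$ such that, for $x\in I_j$ and $y\ge y_0$, the points $\Phi_j(x,y)$ and $\Phi_j(x,-y)$ lie on opposite sides of $I_{j+1}\times\mathbb R$, at distance at least $c_0$ from it.*

**(b)** *If $\Phi_j(x,y)=(x',y')$ with $x\in I_j$ and $x'\in I_{j+1}$, then $|y|,|y'|\le Y$.*

*Let $\theta$ be the time-one map of a tame isotopy generated by a bounded Hamiltonian $G$ with*
$$r:=\int_0^1\operatorname{osc}G_t\,dt<R-2Y\sum_j|I_j| .$$
*Then, for every $g\in\mathcal B$, the map $\Psi=g^{-1}\theta g\,\Phi_n\sigma_{W_n}\cdots\Phi_1\sigma_{W_1}$ satisfies $\inf_z|\Psi(z)-z|=0$.*

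**Proof.** Normalize $\min_{I_j}W_j=0$. Put $U=\prod I_j$ and $W(q)=\sum W_j(q_j)$. Then $\min_UW=0$, and $W\ge R$ on $\partial U$. Choose $\varepsilon>0$ so that $e=(2Y+\varepsilon)\sum|I_j|$ satisfies
$$r+e+4\varepsilon\le R. \tag{1}$$

*Step 1: the discrete action.* If $(x',y')=\kappa(x,y)$ is small, then $(x',y)$ are global bi-Lipschitz coordinates, and the form $(y'-y)\,dx'+(x-x')\,dy$ is closed. A primitive $s(x',y)$ has bounded Hessian and satisfies
$$\kappa(x'+\partial_2s,\;y)=(x',\;y+\partial_1s).$$
For the identity we take $s=0$. If $\kappa=\theta_{t_1}\theta_{t_0}^{-1}$ is a short piece of the isotopy, the Hamilton–Jacobi equation $\partial_ts_t=G_t(x',y+\partial_1s_t)$ gives a primitive with
$$\int_{t_0}^{t_1}\inf G_t\,dt\le s\le\int_{t_0}^{t_1}\sup G_t\,dt. \tag{2}$$

Divide the isotopy of $\theta$ into short pieces, and factor each $\Phi_j$ into at least one small map. For $\Phi_n$, use a factorization of the form $g^{-1}\circ\mathrm{id}\circ\dots\circ\mathrm{id}\circ(g\Phi_n)$, with one identity factor for each piece of $\theta$.

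List all factors in order of application as $\kappa_i$, $i\in\mathbb Z/M$, with primitives $s_i$. Let $i_j$ be the first index of the block belonging to $\Phi_j$. For points $z_i=(x_i,y_i)$ define
$$S=\sum_{i\in\mathbb Z/M}\bigl[(x_{i+1}-x_i)y_i+s_i(x_{i+1},y_i)\bigr].$$
This function has bounded Hessian, and differentiation gives
$$\kappa_i\bigl(x_i+\partial_{y_i}S,\;y_i\bigr)=\bigl(x_{i+1},\;y_{i+1}+\partial_{x_{i+1}}S\bigr). \tag{3}$$
Write the variables as $(q,\xi)\in\mathbb R^n\times\mathbb R^{2M-n}$, where $q_j=x_{i_j}$.

Obtain $S'$ from $S$ by replacing the inserted identity factors by the pieces of $\theta$, and adding $W(q)$. By (2), after adding a constant we have
$$S+W\le S'\le S+W+r. \tag{4}$$
The function $S'$ satisfies (3) for the new factors, with the last factor of block $j$ followed by $\sigma_{W_{j+1}}$. These maps are Lipschitz, and their product is $\sigma_{W_1}\Psi\sigma_{W_1}^{-1}$. Hence $\inf|\Psi(z)-z|\le\mathrm{const}\cdot\inf|\nabla S'|$.

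Suppose the conclusion fails. Then $\nabla S'/|\nabla S'|^2$ is a bounded, hence complete, vector field. Its flow shows that
$$H_*(\{S'<t\},\{S'<t'\})=0\qquad\text{for all }t'<t. \tag{5}$$
All homology has $\mathbb Z/2$ coefficients. We will contradict (5).

*Step 2: the fibres.* For $q\in U$ put $S_q=S(q,\cdot)$. By (3), the points of block $j$ lie within $\mathrm{const}\cdot|\nabla S_q|$ of the successive images of $z_{i_j}=(q_j,y_{i_j})$. Also $\Phi_j(z_{i_j})$ lies within $\mathrm{const}\cdot|\nabla S_q|$ of the line $x=q_{j+1}$. If $|\nabla S_q|$ is small enough, (a) therefore bounds every $y_{i_j}$, and hence bounds $\xi$. Thus
$$|\nabla_\xi S|\text{ is bounded away from zero outside a compact subset of }U\times\mathbb R^{2M-n}. \tag{6}$$

Again by (3), critical points of $S_q$ correspond bijectively to tuples $(y_{i_1},\dots,y_{i_n})$ such that $\Phi_j(q_j,y_{i_j})\in\{q_{j+1}\}\times\mathbb R$ for every $j$. At such a point, $\partial_{q_{j+1}}S$ is the second coordinate of $\Phi_j(z_{i_j})$ minus $y_{i_{j+1}}$. So (b) gives
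$$|\partial_{q_j}S|\le2Y\quad\text{wherever }q\in U\text{ and }\nabla_\xi S=0. \tag{7}$$

By Sard's and Fubini's theorems, there is $q^*\in\operatorname{int}U$ with $W(q^*)<\varepsilon$ such that every curve $\Phi_j(\{q_j^*\}\times\mathbb R)$ is transverse to $\{q^*_{j+1}\}\times\mathbb R$. By (a), each of these intersections has an odd number of points. Hence $F:=S_{q^*}$ has an odd number of critical points.

They are nondegenerate. Indeed, linearizing (3) at a vector in the kernel of the Hessian gives, in each block, a vertical vector whose image under $D\Phi_j$ is vertical. By transversality this vector vanishes, and then so do all other components in the block.

Write $F^t=\{F<t\}$, so that $F^\infty$ is the whole fibre. Choose $t_-$ so that all critical values of $F$ exceed $t_-+R$. By (6), $F$ satisfies the Palais–Smale condition. By Morse theory, $H_*(F^\infty,F^{t_-})$ has odd Euler characteristic, so it contains a class $\zeta\neq0$.

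Let $c$ be the infimum of those $t\ge t_-$ for which $\zeta$ comes from $H_*(F^t,F^{t_-})$. Then $t_-+R\le c<\infty$. The class $\zeta$ comes from level $c+\varepsilon$ but not from level $c-\varepsilon$. The exact sequence of a triple therefore shows that the map
$$H_*(F^{c+\varepsilon},F^{t_-})\longrightarrow H_*(F^\infty,F^{c-\varepsilon}) \tag{8}$$
induced by inclusion is nonzero.

*Step 3: comparing the fibres.* By (6) and (7), there is a compactly supported smooth $\beta:U\times\mathbb R^{2M-n}\to[0,1]$ that equals $1$ near $\{\nabla_\xi S=0\}$ and has $|\partial_{q_j}S|\le2Y+\varepsilon$ on its support. Along the straight path $q(t)$ from $q\in U$ to $q^*$, solve
$$\dot\xi=-(1-\beta)\,\langle\partial_qS,\dot q\rangle\,\frac{\nabla_\xi S}{|\nabla_\xi S|^2}.$$
By (6) and the bound on the Hessian, the right side grows at most linearly in $\xi$. So solutions exist along the whole path. They satisfy $\frac d{dt}S=\beta\langle\partial_qS,\dot q\rangle$. Taking endpoints gives a continuous map $\pi:U\times\mathbb R^{2M-n}\to\mathbb R^{2M-n}$ with $\pi(q^*,\xi)=\xi$ and
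$$F(\pi(q,\xi))\le S(q,\xi)+e\le S'(q,\xi)-W(q)+e. \tag{9}$$

*Step 4: the contradiction.* The set $U_0=\{q\in U:W(q)\le R-\varepsilon\}$ is a compact subset of $\operatorname{int}U$. Define open sets
$$X=\{S'<c+2\varepsilon+r\},\qquad X_-=\{S'<t_-+\varepsilon+r\},$$
$$X_1=X\cap\{q\in\operatorname{int}U\},\qquad X_2=X_-\cup(X\cap\{q\notin U_0\}).$$
Then $X=X_1\cup X_2$. By (4), the map $\xi\mapsto(q^*,\xi)$ sends $(F^{c+\varepsilon},F^{t_-})$ into $(X_1,X_1\cap X_-)$.

We claim that $\pi(X_1\cap X_2)\subset F^{c-\varepsilon}$. On $X_1\cap X_-$, (9) and (1) give
$$F\circ\pi<t_-+\varepsilon+r+e\le c-\varepsilon.$$
At points of $X_1$ with $q\notin U_0$, they give
$$F\circ\pi<c+3\varepsilon+r+e-R\le c-\varepsilon.$$
This proves the claim. Using excision, we can now factor (8) as
$$H_*(F^{c+\varepsilon},F^{t_-})\to H_*(X,X_-)\to H_*(X,X_2)\cong H_*(X_1,X_1\cap X_2)\xrightarrow{\pi_*}H_*(F^\infty,F^{c-\varepsilon}).$$
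The second group vanishes by (5), but (8) is nonzero. This is a contradiction. ∎

The loss $2Y\sum|I_j|$ involves neither the derivatives of the $\Phi_j$ nor their Hofer norms. This is what allows an arbitrary background map below.

## 3. Persistent fixed points on surfaces

### 3.1 Zigzags

Suppose first that the genus is at least two. Put $(A_j,c_j)=(A,a)$ for odd $j$ and $(A_j,c_j)=(B,b)$ for even $j$. Let $n\ge2$ be even, and choose $n$-periodic sequences of points $o_j\in a\cap b$ and of nonzero integers $m_j$. Let $\gamma_j$ be the positively oriented arc of $c_j$ from $o_j$ to $o_{j+1}$, of $\vartheta$-length $t_j\in[0,1)$.

Consider the loop $\alpha$ with $n$ sides, whose $j$th side runs monotonically along $c_j$ from $o_j$ to $o_{j+1}$ and changes $\vartheta$ by $m_j+t_j$. We call $\alpha$ a *zigzag* if it turns alternately left and right at its corners. For example, $a^{m_1}b^{m_2}$, based at a single crossing, is a zigzag.

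Lift the periodic extension of a zigzag to $\tilde\Sigma$. Let $P_j:J\times\mathbb R\to\tilde\Sigma$ parametrize the lift of $A_j$ containing the $j$th side. We shift $\vartheta$ so that this side runs from $P_j(0,0)$ to $P_j(0,m_j+t_j)=P_{j+1}(0,0)$. We also write $P_j$ for the image strip, and $\ell_j$ for its core. There is a deck transformation $T$, representing $\alpha$, with $P_{j+n}=TP_j$.

Each strip stays a bounded distance from a geodesic parametrized at constant speed. For distinct strips these geodesics have no common endpoint at infinity. By minimal position, $\ell_j$ and $\ell_{j+1}$ cross exactly once. Up to deck transformations there are only finitely many crossing pairs, and crossing geodesics diverge linearly. Hence there is $C_0$, depending only on the annuli and the metric, such that
$$\operatorname{dist}\bigl(P_j(p,m_j+y),P_{j+1}(p',y')\bigr)\le D\quad\Longrightarrow\quad|y|,|y'|\le C_0(1+D). \tag{10}$$

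**Lemma 5.** *For every zigzag, $T\neq1$ and there is an area-preserving open embedding $\tilde\Sigma\subset\mathbb R^2$ with the following properties.*

1. *$T$ is the restriction of a horizontal translation.*
2. *Each $P_j$ extends to a map $g_j\in\mathcal B$, with $g_{j+n}=Tg_j$.*
3. *The two ends of $P_j$ lie on opposite sides of $P_{j+1}$, at positive Euclidean distance from it.*

**Proof.** The lines $\ell_{j-1}$ and $\ell_{j+1}$ meet $\ell_j$ at different points. They are therefore distinct lifts of one simple curve, and so are disjoint. Since the turns alternate, sides $j-1$ and $j+1$ lie on opposite sides of $\ell_j$. It follows that $\ell_j$ separates $\ell_{j-2}$ from $\ell_{j+2}$.

The lines of each parity thus bound a strictly nested sequence of half-planes, and $T$ shifts this sequence. So $T\ne1$, and its two fixed points at infinity are separated by the endpoints of each $\ell_j$.

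Consequently $P_1,\dots,P_n$ project to properly embedded strips in the open annulus $Z=\tilde\Sigma/\langle T\rangle$, each joining its two ends. Any two of these strips meet in a compact set. Indeed, $P_i\cap P_j$ is compact for $i\ne j$, and $P_i\cap T^kP_j$ is empty for large $|k|$.

Near each end of $Z$ we therefore have $n$ disjoint half-strips, and the regions between them are again half-strips. Straightening them gives an orientation-preserving diffeomorphism $Z\cong\mathbb R/\Lambda\mathbb Z\times\mathbb R$, with $\Lambda>n|J|$, in which
$$P_j(p,\vartheta)=\epsilon_j\cdot(p,\vartheta)+(d_j^\pm,0)\qquad\text{for }\pm\vartheta\gg0 .$$
Here $\epsilon_j\in\{1,-1\}$ and the $d_j^\pm$ are constants. Write $\omega=\mu\,dx\wedge dy$ in these coordinates. The map
$$\mathcal N_\mu(x,y)=\Bigl(x,\int_0^y\mu(x,t)\,dt\Bigr)$$
is an open embedding that pulls $dx\wedge dy$ back to $\omega$. Its lift is our embedding of $\tilde\Sigma$, and it satisfies property 1.

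Since $\mu=1$ on the half-strips, they remain disjoint vertical half-strips going to infinity. As $\ell_j$ crosses $\ell_{j+1}$ exactly once, property 3 follows.

For property 2, fix $1\le j\le n$. Composing with $-\mathrm{id}\in\mathcal B$, we may assume $\epsilon_j=1$. Let $\mathcal D$ be the group of diffeomorphisms of the cylinder that have the form $(x+d^\pm,y+b^\pm(x))$ near its two ends. The projection of $P_j$ has this form near the ends. It extends to some $f\in\mathcal D$, because the complement of the strip and of the two ends is a disc in both source and target.

There is a smooth path $f_s$ in $\mathcal D$ from the identity to $f$. To see this, first deform $d^\pm$ and $b^\pm$ to zero. The resulting map is isotopic with compact support to a power of the Dehn twist, which can be undone by turning one end.

Put $\mu_s=\det Df_s$. Then $f_s\circ\mathcal N_{\mu_s}^{-1}$ is an area-preserving path in $\mathcal D$. Its lift is tame, since the derivatives are periodic in $x$ and independent of $y$ near each end. On $J\times\mathbb R$ we have $\mu_1=1$, so $\mathcal N_{\mu_1}$ is the identity there. Thus the endpoint of the lift extends $P_j$, up to a translation. This defines $g_1,\dots,g_n$, and we set $g_{j+n}=Tg_j$. ∎

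On the torus we rescale $\omega$ so that $\Sigma=\mathbb R^2/\mathbb Z^2$ and $\omega=dx\wedge dy$. We take $n=2$, allow arbitrary $m_1,m_2\in\mathbb Z$, and put
$$P_1(p,\vartheta)=(p,\vartheta),\qquad P_2(p,\vartheta)=(-\vartheta,m_1+p),\qquad Tz=z+(-m_2,m_1),$$
with $P_{j+2}=TP_j$. Each $P_j$ extends to an isometry $g_j\in\mathcal B$, and (10) holds.

### 3.2 The fixed point theorem

**Proposition 6.** *Take a zigzag, or the torus data above. For $1\le j\le n$, let $\tau_j$ be the time-one map of a function $F_j$ on $\Sigma$ that equals $f_j(p)$ on $A_j$. Suppose $f_j(p)-m_jp$ has depth at least $R$ on an interval $I_j\subset J$. If $\phi,\psi\in\operatorname{Ham}(\Sigma)$ satisfy*
$$d(\psi,\phi\tau_n\cdots\tau_1)<R-2C_0(1+D(\phi))\sum_j|I_j|, \tag{11}$$
*then $\tilde\psi z=Tz$ for some $z\in\tilde\Sigma$.*

**Proof.** Write $\psi=\theta\phi\tau_n\cdots\tau_1$. Choose a mean-zero Hamiltonian $G$ for $\theta$ with $\int\operatorname{osc}G_t\,dt$ less than the right side of (11). Choose also a Hamiltonian $H$ for $\phi$.

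Suppose first that the genus is at least two. Pull $G,H,F_j$ back to $Z=\tilde\Sigma/\langle T\rangle$. Multiply them by a compactly supported function $\beta:Z\to[0,1]$ with $|d\beta|\le1$. This does not increase $\operatorname{osc}G_t$, because $\min G_t\le0\le\max G_t$. The resulting flows have hyperbolic speed at most a constant $v_0$ independent of $\beta$. Let $\hat\theta,\hat\phi,\hat\tau_j$ be their time-one maps on $\tilde\Sigma$, and put $\hat\psi=\hat\theta\hat\phi\hat\tau_n\cdots\hat\tau_1$.

Let $\Omega$ be the set of $z\in\tilde\Sigma$ such that either $\operatorname{dist}(z,Tz)\le(n+2)v_0$, or $z\in P_j$ and $\operatorname{dist}(z,P_{j+1})\le2v_0$ for some $j$. It is compact modulo $T$ and independent of $\beta$. Choose $\beta=1$ near the closed $(n+2)v_0$-neighbourhood of its projection. Then the cutoff does not affect any trajectory of total duration at most $n+2$ starting in $\Omega$. In particular, every solution of $\hat\psi z=Tz$ solves $\tilde\psi z=Tz$.

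Embed $\tilde\Sigma$ in $\mathbb R^2$ by Lemma 5, and extend the cut-off Hamiltonians by zero. They are periodic in $x$ and vanish for large $|y|$, so their flows are tame. Extend each $f_j$ to a compactly supported function on $\mathbb R$, and put $W_j(p)=f_j(p)-m_jp$. Define
$$\Theta_j=\hat\tau_j\ \ (j<n),\qquad\Theta_n=\hat\phi\hat\tau_n,\qquad\Phi_j=g_{j+1}^{-1}\,\Theta_j\,g_j\,\sigma_{W_j}^{-1}\in\mathcal B .$$

We check the hypotheses of Proposition 4. For $x\in I_j$ put
$$z=g_j\sigma_{W_j}^{-1}(x,y)=P_j\bigl(x,\;y-f_j'(x)+m_j\bigr).$$
For large $|y|$ we have $\Theta_jz=z$. So (a) follows from property 3 of Lemma 5, because $g_{j+1}$ is bi-Lipschitz.

Next suppose $\Phi_j(x,y)=(x',y')$ with $x'\in I_{j+1}$. Then $\Theta_jz=P_{j+1}(x',y')$, so $z\in\Omega$ and the cutoff has no effect. Since $\tilde\tau_jz=P_j(x,m_j+y)$, we obtain
$$\operatorname{dist}\bigl(P_j(x,m_j+y),P_{j+1}(x',y')\bigr)\le D(\phi).$$
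By (10), hypothesis (b) holds with $Y=C_0(1+D(\phi))$.

Finally, since $\hat\theta$ commutes with $T$,
$$g_1^{-1}\hat\theta g_1\,\Phi_n\sigma_{W_n}\cdots\Phi_1\sigma_{W_1}=g_1^{-1}T^{-1}\hat\psi\,g_1 .$$
Proposition 4 gives $\inf_{\mathbb R^2}|\hat\psi z-Tz|=0$. This function of $z$ is $T$-invariant. It equals a positive constant outside a subset of $\tilde\Sigma$ that is compact modulo $T$. It therefore vanishes somewhere in $\tilde\Sigma$.

On the torus, use the same formulas without a cutoff. The lifted flows are tame by periodicity. Hypothesis (a) holds because consecutive strips are perpendicular and $\Theta_j$ has bounded displacement. The proof of (b) is unchanged, and the infimum is attained by periodicity. ∎

## 4. Entropy forced by the fixed points

### 4.1 Genus at least two

Lower bounds in terms of self-intersection numbers appear in [D] and [CM]. For our loops we need a more precise bound.

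We use Ivanov's inequality [I, Lemma 4.2]. Let $\mathsf M=\prod_l T_{d_l}^{k_l}$ be a product of powers of Dehn twists about disjoint, pairwise non-isotopic essential curves. Then, for simple closed curves $x,y$,
$$\sum_l(|k_l|-2)\,i(x,d_l)\,i(y,d_l)-i(x,y)\le i(\mathsf Mx,y)\le\sum_l|k_l|\,i(x,d_l)\,i(y,d_l)+i(x,y). \tag{12}$$
We extend $i$ additively to finite families of curves.

**Lemma 7.** *There is $C_1$, depending only on $a$ and $b$, with the following property. Let $T$ represent a zigzag $\alpha$ with all $|m_j|\ge C_1$. If $\tilde\psi z=Tz$ has a solution, then*
$$h(\psi)\ge\sum_{j=1}^n\log\bigl(2\iota|m_j|-C_1\bigr).$$

**Proof.** The solution projects to a fixed point whose trajectory is freely homotopic to $\alpha$. Relative to this point, the mapping class of $\psi$ is therefore conjugate to the point-push along $\alpha$, which is
$$\Pi_n\mathsf M_n\cdots\Pi_1\mathsf M_1 .$$
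Here $\Pi_j:(\Sigma,o_j)\to(\Sigma,o_{j+1})$ is the push along $\gamma_j$, and $\mathsf M_j=T_{c_j^+}^{m_j}T_{c_j^-}^{-m_j}$ is the push along $c_j^{m_j}$; see [FM, §4.2]. The curves $c_j^\pm$ are the two parallel copies of $c_j$, suitably labelled. They are not isotopic in $\Sigma\setminus\{o_j\}$, since the genus is at least two. Put $\Gamma_j=c_j^+\cup c_j^-$.

For each $o\in a\cap b$, fix a finite filling family $\mathcal F_o$ of simple closed curves in $\Sigma\setminus\{o\}$, and put $|x|=i(x,\mathcal F_o)$. For fixed $y$ we have $i(x,y)\le\mathrm{const}\cdot|x|$, by compactness of the space of projective measured laminations.

Fix a simple closed curve $x_1$ in $\Sigma\setminus\{o_1\}$ with $i(x_1,\Gamma_1)>0$. For all $j\ge1$ define
$$x_{j+1}=\Pi_j\mathsf M_jx_j,\qquad s_j=i(x_j,\Gamma_j).$$
Forgetting the puncture shows that $i(\Pi_j^{-1}\Gamma_{j+1},c_j^\pm)\ge2\iota$. Apply the lower bound in (12) to $y=\Pi_j^{-1}\Gamma_{j+1}$, and the upper bound to $y=\Pi_j^{-1}\mathcal F_{o_{j+1}}$. Only finitely many such families occur, so there is $C'\ge1$, depending only on $a,b$, such that for $|m_j|\ge2$,
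$$s_{j+1}\ge2\iota(|m_j|-2)s_j-C'|x_j|,\qquad|x_{j+1}|\le C'\bigl(|m_j|s_j+|x_j|\bigr).$$

Choose $Q\ge2C'$ with $|x_1|\le Qs_1$ for each possible $o_1$, and put $C_1=4\iota+C'Q$. If $|x_j|\le Qs_j$, then
$$s_{j+1}\ge(2\iota|m_j|-C_1)s_j\ge|m_j|s_j,\qquad|x_{j+1}|\le2C'|m_j|s_j\le Qs_{j+1}.$$
By induction, $s_{kn+1}\ge\prod_{j=1}^n(2\iota|m_j|-C_1)^k$ for all $k$.

Intersection number with a fixed multicurve is at most a constant times length. So the length of some curve grows at least at this rate under iteration of $\psi$. By Yomdin's inequality [Y], the entropy of a $C^\infty$ map is at least the exponential growth rate of the length of any smooth curve. This proves the lemma. ∎

### 4.2 The torus

Estimates of entropy by the size of the rotation set go back to Kwapisz [Kw], and our quasiconformal argument is in the spirit of his work. We include a proof because we need the exponent $2$.

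**Lemma 8.** *There is an absolute constant $c_1>0$ with the following property. Let $m\ge1$ be an integer. If $\tilde\psi z=z+e$ has a solution for every $e\in\mathbb Z^2\cap[-m,m]^2$, then $h(\psi)\ge\log(c_1m^2)$.*

**Proof.** Choose one fixed point for each $e$, and consider the mapping class of $\psi$ relative to this finite set. By Bers [B], the infimum of the quasiconformal dilatation, over all complex structures and all representatives of the class, is $\lambda_0^2$. Here $\lambda_0$ is the largest stretch factor in the Nielsen–Thurston decomposition, or $1$ if there is none. Moreover $\log\lambda_0\le h(\psi)$; see [FLP].

Fix $\lambda>\exp h(\psi)$, and choose a $\lambda^2$-quasiconformal representative $f$. It has fixed points with the same translation vectors $e$. It suffices to prove $\lambda\ge c_1m^2$.

Put $k=\lceil\log_2\lambda\rceil$. By the measurable Riemann mapping theorem, $f=f_k\cdots f_1$, where each $f_i:X_{i-1}\to X_i$ is $4$-quasiconformal and $X_k=X_0$. Represent $X_i$ as $\mathbb R^2/\mathbb Z^2$ with a constant metric $|\cdot|_i$ of area one, in such a way that every $f_i$ is homotopic to the identity.

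A $\mu^2$-quasiconformal map $g$ between flat tori of area one satisfies $\int\|Dg\|\le\mu$, by the Cauchy–Schwarz inequality. Averaging over parallel geodesics gives:

$(*)$ In each primitive class there is a closed geodesic whose length is multiplied by at most $\mu$ under $g$.

*Case 1: some $X_i$ has systole at least $1/2$.* After a cyclic permutation of the factors, which conjugates $f$, we may assume $i=0$. The lattice then has a basis of vectors of length at most $3$. By $(*)$, there is a fundamental parallelogram $Q$ for this basis such that $\tilde f(\partial Q)$ has length at most $12\lambda$.

This curve meets at most $\mathrm{const}\cdot\lambda$ lattice translates of $Q$, with an absolute constant. Any other translate meeting $\tilde f(Q)$ is contained in it. There is at most one of those, since $\tilde f(Q)$ has area one.

On the other hand, $Q$ contains a lift of each fixed point, so $\tilde f(Q)$ meets $Q+e$ for every $e$ in the statement. Hence $(2m+1)^2\le\mathrm{const}\cdot\lambda$.

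*Case 2: every $X_i$ has a shortest lattice vector $v_i$ with $|v_i|_i<1/2$.* By $(*)$, we have $|v_{i-1}|_i<1$. Thus the integer $\det(v_{i-1},v_i)$ has absolute value less than one. So all the $v_i$ equal a single primitive vector $v$, up to sign.

Put $\pi=\det(v,\cdot)$. Then $\pi(\mathbb Z^2)=\mathbb Z$, and $\pi$ is $1$-Lipschitz for each of the metrics. By $(*)$, there is a line $\{\pi=t\}$ on which $\pi\circ\tilde f_i$ has oscillation at most $1$. On the strip $\{t\le\pi\le t+1\}$ its oscillation is then at most $2$, since its extrema are attained on the boundary.

The periodic function $\pi\circ\tilde f_i-\pi$ therefore has oscillation at most $3$. Summing over $i$ and evaluating at the fixed points gives
$$2m\le\operatorname{osc}(\pi\circ\tilde f-\pi)\le3k.$$
Hence $\lambda\ge2^{2m/3-1}\ge\mathrm{const}\cdot m^2$. ∎

## 5. Proofs of the main results

**Proof of Theorem 2.** Put $C_2=\max(2,C_1)$ in genus at least two, and $C_2=c_1^{-1/2}$ on the torus. Set
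$$C=C_2+2+8C_0,\qquad m=\lceil C_2N\rceil\le(C_2+1)N .$$
We apply Proposition 6 with $n=2$, $f_j(p)=R\eta(p/\rho)$ and $I_j=[-\rho,\rho]$. If $|m_j|\le m$, then $f_j-m_jp$ has depth at least $R-m\rho$. With this depth, the right side of (11) is
$$R-m\rho-8C_0(1+D(\phi))\rho>R-C\rho N .$$
So the proposition applies to $\psi$.

In genus at least two, take the zigzag $a^mb^m$. Lemma 7 gives $h(\psi)\ge2\log m\ge2\log N$. On the torus, take all pairs with $|m_1|,|m_2|\le m$. Lemma 8 gives $h(\psi)\ge\log(c_1m^2)\ge2\log N$.

For the annuli of [CM], base the zigzag at the crossing used there. By [CM, Theorem 1.3 and Lemma 7.9], a fixed point in the class $[a^mb^m]$ forces $\mathrm H^\infty(\psi)\ge\log(m^2/2)$. This is at least $2\log N$, since $m\ge2N$. ∎

**Proof of Theorem 1.** Given $B(\phi,r)$, put $R=r/3$. Choose $N\ge1+D(\phi)$ with $2\log N>E$. Then choose $\rho$ so small that $R-C\rho N\ge cr$. By Theorem 2, $h>E$ on $B(\phi\chi_{R,\rho},cr)$. The centre of this ball is within $2r/3$ of $\phi$, so the ball lies in $B(\phi,r)$. ∎

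**Proof of consequences 1–3.** Take $\phi=\mathrm{id}$ throughout.

For 1, let $0<\delta<1/2$ and let $\mathcal E$ be nondecreasing. Given $l\in\mathbb N$, choose $N\ge2$ with $2\log N\ge\mathcal E(2l)$, and then $\rho$ with $C\rho N\le(1-2\delta)l$. Then $h\ge2\log N>0$ on $B(\chi_{l,\rho},2\delta l)$. This ball misses the identity, so $M_l=\|\chi_{l,\rho}\|$ satisfies $2\delta l\le M_l\le2l$. Hence $M_l\to\infty$ and $h\ge\mathcal E(M_l)$ on $B(\chi_{l,\rho},\delta M_l)$.

For 2, Theorem 2 gives $\liminf_{\rho\to0} d(\chi_{R,\rho},\operatorname{Ent}_E)\ge R$. Conversely, $h(\tau_A)=0$ and $d(\chi_{R,\rho},\tau_A)\le R$.

For 3, fix $\rho$ and let $R\to\infty$. An area-preserving surface map has at most one positive Lyapunov exponent. Ruelle's inequality and the variational principle therefore give
$$h(\chi_{R,\rho})\le\log\sup\|D\chi_{R,\rho}\|\le2\log R+O(1).$$
On the other hand, Theorem 2 applies to $\psi=\chi_{R,\rho}$ with $N=R/(C\rho)$. ∎

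**Proof of Theorem 3.** Entropy and Hofer's metric are conjugation invariant. So we may assume $\phi_k=\tau_n\cdots\tau_1$, where $\tau_j$ is the time-one map of $ke_jF_{A_j}$. The triangle inequality gives $\|\phi_k\|=O(k)$.

*Upper bound.* The set $A\cup B$ is invariant. In its flat metric, $\|D\tau_j\|\le1+k|e_j|\max|u'|$. Outside it, all Lyapunov exponents of $\phi_k$ vanish. Ruelle's inequality and the variational principle give
$$h(\phi_k)\le\sum_j\log\bigl(k|e_j|\max|u'|\bigr)+o(1). \tag{13}$$

*Choice of a zigzag.* The cores $a,b$ cross twice. They bound no bigon, because $A\cup B$ is $\pi_1$-injective. So they are in minimal position, with $\iota=2$. Choose $0<\nu<\max u$ with
$$K>n\log\frac{L\max|u'|}{4\nu},$$
and let $m_j$ be an integer nearest to $ke_j\nu/L$. The two crossings have opposite signs, since the gluing rotations are opposite. At each corner we can therefore choose $o_j$ to produce either a left or a right turn. We choose alternating turns and obtain a zigzag.

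*Depth.* Use the coordinates $\vartheta=y/L$ and $p=\mathrm{const}\cdot x$ on each annulus. Then $f_j'=ke_ju/L$, so
$$\frac1k\,(f_j-m_jp)'\longrightarrow\frac{e_j}L\,(u-\nu)\qquad\text{uniformly as }k\to\infty .$$
The function $u-\nu$ is negative near both ends and positive at the maximum of $u$. For either sign of $e_j$, there is thus an interval $I_j$, independent of $k$, such that the limit is negative at its left endpoint and positive at its right endpoint. A primitive of the limit has positive depth on $I_j$. Hence there is $\delta_0>0$ such that every $f_j-m_jp$ has depth at least $2\delta_0k$ on $I_j$, for large $k$.

*Lower bound.* Apply Proposition 6 with $\phi=\mathrm{id}$. The loss in (11) is independent of $k$. So for large $k$, every $\psi\in B(\phi_k,\delta_0k)$ has a fixed point in the class of the zigzag. Lemma 7 gives, uniformly on this ball,
$$h(\psi)\ge\sum_j\log\frac{4k|e_j|\nu}{L}-o(1). \tag{14}$$

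In particular the ball misses the identity, so $\|\phi_k\|\asymp k$. By (13) and (14), $h(\phi_k)=n\log k+O(1)$, and $h\ge h(\phi_k)-K$ on the ball for large $k$. Finally, choose $\delta>0$ with $\delta\|\phi_k\|\le\delta_0k$ for all $k$. ∎

## References

[AG+] D. Alvarez-Gavela, V. Kaminker, A. Kislev, K. Kliakhandler, A. Pavlichenko, L. Rigolli, D. Rosen, O. Shabtai, B. Stevenson, J. Zhang, *Embeddings of free groups into asymptotic cones of Hamiltonian diffeomorphisms*, J. Topol. Anal. 11 (2019).

[AM] M. Alves, M. Meiwes, *Braid stability and the Hofer metric*, arXiv:2112.11351.

[AMS] M. Alves, M. Meiwes, B. Sohn, *Robustness of topological entropy under small area deformations*, arXiv:2608.31132.

[B] L. Bers, *An extremal problem for quasiconformal mappings and a theorem by Thurston*, Acta Math. 141 (1978).

[Cha] M. Chaperon, *Une idée du type « géodésiques brisées » pour les systèmes hamiltoniens*, C. R. Acad. Sci. Paris 298 (1984).

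[Cho] A. Chor, *Eggbeater dynamics on symplectic surfaces of genus 2 and 3*, arXiv:2012.08930.

[CM] A. Chor, M. Meiwes, *Hofer's geometry and topological entropy*, arXiv:2112.04955. Numbering follows the December 2021 version.

[D] S. Dowdall, *Dilatation versus self-intersection number for point-pushing pseudo-Anosov homeomorphisms*, arXiv:1004.3936.

[FLP] A. Fathi, F. Laudenbach, V. Poénaru, *Travaux de Thurston sur les surfaces*, Astérisque 66–67 (1979).

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[G] N. Grunder, *Braid stability and a Floer theory of braid isotopies*, arXiv:2609.34961.

[I] N. Ivanov, *Subgroups of Teichmüller Modular Groups*, Transl. Math. Monogr. 115, AMS, 1992.

[Kw] J. Kwapisz, *An estimate of entropy for toroidal chaos*, Ergodic Theory Dynam. Systems 13 (1993).

[PS1] L. Polterovich, E. Shelukhin, *Autonomous Hamiltonian flows, Hofer's geometry and persistence modules*, Selecta Math. 22 (2016).

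[PS2] L. Polterovich, E. Shelukhin, *The space of equators has infinite Hofer's diameter*, arXiv:2610.31940.

[V] C. Viterbo, *Symplectic topology as the geometry of generating functions*, Math. Ann. 292 (1992).

[Y] Y. Yomdin, *Volume growth and entropy*, Israel J. Math. 57 (1987).
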